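\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill\rule{2mm}{2mm}\par\medskip}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Block Triangular Form and Acyclic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Shader used the Smith Normal Form and the cycle expansion of the determinant to show that deleting $k$ disjoint paths from a tree lowers the multiplicity of an eigenvalue of an acyclic matrix by at most $k$. We prove their theorem, together with their determinant formula, by reordering the rows and columns of one submatrix so that it becomes block triangular. We also give short proofs of their lower bounds on the minimum number $q(G)$ of distinct eigenvalues, in stronger form. In particular, their bound $\frac98 d+\frac12$ for whirls of diameter $d$ becomes $\frac65 d+\frac15$, which is attained infinitely often.
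\end{abstract}

\section{Introduction}

The subject of this paper is the way in which the paths of a graph restrict the eigenvalue multiplicities of the symmetric matrices with that graph. We first fix notation, mostly as in \cite{KS}.

Graphs are finite and simple, and a path may consist of a single vertex. A \emph{bridge} is an edge that lies on no cycle, so every edge of a tree is a bridge. For a tree $T$, we write $d(T)$ for the diameter and $p(T)$ for the least number of disjoint paths that cover all the vertices.

For a graph $G$ on $n$ vertices, $S(G)$ is the set of real symmetric $n$ by $n$ matrices $A=[a_{uw}]$ such that, for $u\ne w$, the entry $a_{uw}$ is nonzero exactly when $uw$ is an edge. When $G$ is a tree these matrices are called \emph{acyclic}. We write $m_A(\lambda)$ for the multiplicity of $\lambda$ as an eigenvalue of $A$, and $q(G)$ for the least number of distinct eigenvalues of a matrix in $S(G)$. The monic greatest common divisor of the $j$ by $j$ minors of $xI-A$ is $\Delta_j(x)$.

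The submatrix of $B$ with rows $\beta$ and columns $\alpha$ is $B[\beta,\alpha]$, and the one obtained by deleting these rows and columns is $B(\beta,\alpha)$. We abbreviate $B[\alpha,\alpha]$ to $B[\alpha]$, and let a subgraph stand for its vertex set. The empty matrix has determinant $1$.

Let $T$ be a tree, let $A\in S(T)$, and let $R$ be the set of vertices missed by $k$ disjoint paths of $T$. The main result of Kim and Shader \cite[Theorem 6 and Corollary 7]{KS} is a formula for a minor of $xI-A$, with the consequences
\[
\Delta_{n-k}(x)\ \big|\ \det (xI-A)[R]
\qquad\mbox{and}\qquad
m_{A[R]}(\lambda)\ge m_A(\lambda)-k .
\]
They obtain the formula by determining all cycle covers of a modified digraph, and pass from minors to multiplicities through the Smith Normal Form. Their principal application is to the trees called whirls, which generalize an example of Barioli and Fallat \cite{BF} and for which $q(T)$ exceeds $d(T)+1$ by a fixed proportion.

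Other routes to these statements are known. For one path, the formula is a case of the expansion of a cofactor over paths \cite{MODW}. Godsil \cite[Corollary 2.5]{Go} proved the one-path inequality for matching polynomials, and da Fonseca \cite{dF} proved it for Hermitian matrices. These arguments combine a Christoffel--Darboux identity with interlacing, and induction then handles $k$ paths. Ferrero et al.\ \cite{RL} extend the theory to rigid linkages in arbitrary graphs. Closest in spirit to our proof are the zero forcing bound \cite{AIM}, which covers the case $R=\emptyset$, and the invertible subtrees lemma of Fallat et al.\ \cite[Section 5]{FH}, a forcing argument for the case that $A[R]-\lambda I$ is invertible.

In Section 2 we prove the main result of \cite{KS} by sorting the vertices according to a height that rises along the chosen paths and is constant along all other edges. The minor in question is then block triangular, and both the formula and the inequality can be read off. The proof needs no Smith Normal Form, cycle expansion, interlacing, symmetry or induction. In Section 3 we treat whirls. Where \cite{KS} counts the eigenvalues of high multiplicity, we observe that no two of them are consecutive. This gives a larger bound, which we show is within $1$ of the truth. In Section 4 the same observation improves the bound of \cite{KS} for a class of graphs that may contain cycles.

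\section{Triangular Form and Eigenvalues of Principal Submatrices}

Throughout this section, $G$ is a graph on $n$ vertices and $P_1,\ldots,P_k$ are disjoint paths of $G$ whose edges are bridges. If $G$ is a tree, these are arbitrary disjoint paths. Give each path a direction, either one. Let $\alpha$ be the set of first vertices of the paths, $\beta$ the set of last vertices, and $R$ the set of vertices on none of the paths. Let $U$ consist of the remaining $n-k-|R|$ vertices outside $R\cup\beta$. Each $u\in U$ has a successor $u^+$ on its path, and the successors are exactly the vertices outside $R\cup\alpha$.

Part (a) of the following theorem contains \cite[Theorem 6]{KS}.

\begin{theorem}
\label{tri}
Let $B=[b_{uw}]$ be an $n$ by $n$ matrix over a commutative ring, with $b_{uw}=0$ whenever $u$ and $w$ are distinct nonadjacent vertices of $G$.
\begin{itemize}
\item[\rm(a)] $\displaystyle \det B(\beta,\alpha)=\pm\prod_{u\in U}b_{uu^+}\cdot\det B[R]$.
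\item[\rm(b)] If the ring is a field and $b_{uu^+}\neq0$ for all $u\in U$, then $\nul B\le k+\nul B[R]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let the \emph{height} $h(w)$ of a vertex $w$ be the number of path edges $uu^+$ whose removal leaves $w$ in the same component as $u^+$. Since these edges are bridges, $h(u^+)=h(u)+1$ for $u\in U$, and the two ends of every other edge have equal height. Thus
\begin{equation}
\label{up}
b_{uw}\ne0 \mbox{ and } h(w)>h(u)\quad\Longrightarrow\quad u\in U \mbox{ and } w=u^+ .
\end{equation}
Let $R_t$ and $U_t$ be the sets of vertices of height $t$ in $R$ and $U$, and list the successors $U_t^+$ in the same order as $U_t$. Arrange the rows and columns of $B(\beta,\alpha)$ as follows, omitting empty sets:
\[
\begin{array}{c|ccccc}
       & R_0    & U_0^+ & R_1    & U_1^+ & \cdots\\ \hline
R_0    & B[R_0] & O     & O      & O     & \cdots\\
U_0    & *      & D_0   & O      & O     & \cdots\\
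R_1    & *      & *     & B[R_1] & O     & \cdots\\
U_1    & *      & *     & *      & D_1   & \cdots\\
\vdots & \vdots & \vdots& \vdots & \vdots& \ddots
\end{array}
\]
The columns from $U_t^+$ onward have height greater than $t$. So (\ref{up}) gives the zero blocks shown, and shows that $D_t$ is diagonal with entries $b_{uu^+}$, $u\in U_t$. By (\ref{up}) again, $B[R]$ is the direct sum of the $B[R_t]$.

Taking determinants gives (a). The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, so in (b)
\[
\rank B\ \ge\ \rank B(\beta,\alpha)\ \ge\ |U|+\rank B[R]\ =\ n-k-\nul B[R].
\]
\end{proof}

\begin{example}
\rm In the tree with edges $12$, $23$, $25$, $45$, $56$, take the paths $1\to2\to3$ and $4\to5$, so that $R=\{6\}$. Vertices $1,4$ have height $1$, vertices $2,5,6$ have height $2$, and vertex $3$ has height $3$. With rows $1,4,6,2$ and columns $2,5,6,3$, the matrix $B(\{3,5\},\{1,4\})$ is
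\[
\left[\begin{array}{cccc}
b_{12}&0&0&0\\
0&b_{45}&0&0\\
0&b_{65}&b_{66}&0\\
b_{22}&b_{25}&0&b_{23}
\end{array}\right].
\]
\end{example}

For trees, the next statement is \cite[Corollaries 7 and 8]{KS}.

\begin{corollary}
\label{main}
Let $A\in S(G)$. Then $\Delta_{n-k}(x)$ divides $\det(xI-A)[R]$, and so has degree at most $|R|$. For every real $\lambda$,
\[
m_{A[R]}(\lambda)\ge m_A(\lambda)-k .
\]
In particular, at most $|R|$ eigenvalues of $A$ have multiplicity greater than $k$.
\end{corollary}

\begin{proof}
By Theorem \ref{tri}(a) with $B=xI-A$, some minor of order $n-k$ is a nonzero constant times $\det(xI-A)[R]$. The inequality is Theorem \ref{tri}(b) with $B=\lambda I-A$. Finally, $A[R]$ has at most $|R|$ eigenvalues.
\end{proof}

As in \cite{KS}, two bounds of Johnson and Leal Duarte \cite{JD,LDJ} follow. A minimum path cover of a tree $T$ has $R=\emptyset$, so no multiplicity exceeds $p(T)$. If $A\in S(T)$ has $q$ distinct eigenvalues, then a single longest path gives
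\[
n-q=\sum_\lambda(m_A(\lambda)-1)\le|R|=n-d(T)-1,
\]
where the sum is over the eigenvalues of $A$. Hence $q(T)\ge d(T)+1$.

\section{$q(W)$ for Whirls $W$}

A \emph{leg at} a vertex $u$ of $G$ is a component $L$ of $G\setminus u$ that is a path and is joined to $u$ by exactly one edge, at an end vertex of $L$. For $A\in S(G)$, we say that $L$ \emph{has} $\lambda$ if $\lambda$ is an eigenvalue of $A[L]$. Along a leg the eigenvalue equations form a three-term recurrence. In particular, an eigenvector of $A[L]$ is nonzero at both ends of $L$.

The next lemma is a matrix form of the classical separation theorem for zeros of orthogonal polynomials \cite[Section 3.3]{Sz}. Kenter and Lin \cite{KL} also use the semidefiniteness of $(A-\lambda I)(A-\mu I)$ to restrict the multiplicities of consecutive eigenvalues.

\begin{lemma}
\label{leg}
Let $A\in S(G)$, and let $L$ be a leg at $u$.
\begin{itemize}
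\item[\rm(a)] If $L$ has $\lambda$, then $A$ has an eigenvalue less than $\lambda$ and one greater than $\lambda$.
\item[\rm(b)] If $L$ has $\lambda$ and $\mu$, where $\lambda<\mu$, then $A$ has an eigenvalue in the open interval $(\lambda,\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that a symmetric matrix $C$ is indefinite if $y^TCy=0$ and $Cy\ne0$ for some $y$. Extend a $\lambda$-eigenvector of $A[L]$ by zeros and scale it, obtaining $y$ with $(A-\lambda I)y=e_u$, the unit vector at $u$. Since $y^Te_u=0$, the matrix $A-\lambda I$ is indefinite, which is (a).

Choose $z$ in the same way for $\mu$, and put $C=(A-\lambda I)(A-\mu I)$. Then
\[
C(y-z)=(A-\mu I)e_u-(A-\lambda I)e_u=(\lambda-\mu)e_u ,
\]
and $(y-z)^Te_u=0$. So $C$ has a negative eigenvalue, which is (b).
\end{proof}

Suppose that two legs are attached at each of $k\ge3$ vertices $v_1,\ldots,v_k$ of a graph. The path formed by $v_i$ and its two legs is a \emph{fork}. Call an eigenvalue of $A$ \emph{common} if, with the possible exception of one fork, both legs of every fork have it. Since $k\ge3$, any two common eigenvalues share a leg. Lemma \ref{leg} therefore gives the following.

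\begin{corollary}
\label{common}
If $\lambda_1<\cdots<\lambda_q$ are the distinct eigenvalues of $A$, then neither $\lambda_1$ nor $\lambda_q$ is common, and no two consecutive $\lambda_j$ are both common.
\end{corollary}

A \emph{generalized $k$-whirl} is a tree obtained from the star with center $v$ and leaves $v_1,\ldots,v_k$ by attaching two nonempty legs at each $v_i$. If every leg has $\ell$ vertices, it is the \emph{$(k,\ell)$-whirl}, which has $2k\ell+k+1$ vertices and diameter $2\ell+2$. The paths deleted in the next proof are those used in \cite[Lemma 17]{KS}.

\begin{theorem}
\label{whirl}
If $W$ is a generalized $k$-whirl on $n$ vertices and $k\ge3$, then
\[
q(W)\ge\frac{2n+4k-7}{2k-1}.
\]
\end{theorem}

\begin{proof}
Let $A\in S(W)$ have distinct eigenvalues $\lambda_1<\cdots<\lambda_q$. Then $q\ge d(W)+1\ge5$. A diagonal similarity with entries $\pm1$ makes all the edge entries of $A$ positive, and the same holds for $-A$. So $\lambda_1$ and $\lambda_q$ are simple, by the Perron--Frobenius theorem.

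The $k$ forks cover every vertex but $v$. By Corollary \ref{main}, all multiplicities are at most $k$, except that $a_{vv}$ may have multiplicity $k+1$. If $L$ and $L'$ are legs of different forks, the rest of $W$ is covered by $k-1$ disjoint paths, namely the other $k-2$ forks and one path through $v$. Hence an eigenvalue of multiplicity at least $k$ belongs to $L$ or to $L'$. As $L$ and $L'$ were arbitrary, it is common.

A common eigenvalue $\lambda$ belongs to legs of two forks $F$ and $F'$. By Lemma \ref{leg}(a), each of $A[F]$ and $A[F']$ has an eigenvalue on each side of $\lambda$. Their direct sum is a principal submatrix of $A$, so by Cauchy interlacing $A$ has at least two eigenvalues, counted with multiplicity, on each side of $\lambda$. Thus the common eigenvalues lie among $\lambda_3,\ldots,\lambda_{q-2}$, and by Corollary \ref{common} there are at most $(q-3)/2$ of them. Adding the multiplicities gives
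\[
n\le 2+(k-1)(q-2)+\frac{q-3}{2}+1,
\]
which rearranges to the stated bound.
\end{proof}

Substituting $n=2k\ell+k+1$, we obtain the following.

\begin{corollary}
\label{klwhirl}
If $W$ is the $(k,\ell)$-whirl with $k\ge3$ and $\ell\ge1$, then
\[
q(W)\ge d(W)+1+\frac{2(\ell-1)}{2k-1}.
\]
For $k=3$ this reads $q(W)\ge\frac65d(W)+\frac15$.
\end{corollary}

The bound of \cite[Theorem 18]{KS} has $(k-2)/(k-1)^2$ in place of $2/(2k-1)$, and its case $k=3$ is the bound $q(W)\ge\frac98d(W)+\frac12$ of \cite[Theorem 16]{KS}. Since $2(k-1)^2-(2k-1)(k-2)=k>0$, Corollary \ref{klwhirl} implies both.

We end the section by showing that Corollary \ref{klwhirl} determines $q(W)$ to within $1$, and exactly when $2k-1$ divides $\ell-1$. Nothing else in the paper depends on this. We use the standard reconstruction of a Jacobi matrix from spectral data \cite{BG}: given distinct reals $z_1,\ldots,z_\ell$ and positive $\rho_1,\ldots,\rho_\ell$, there are an irreducible real symmetric tridiagonal matrix $J$ with eigenvalues $z_1,\ldots,z_\ell$ and a real $b\neq0$ such that
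\begin{equation}
\label{jacobi}
b^2\big((xI-J)^{-1}\big)_{11}=\sum_{j=1}^\ell\frac{\rho_j}{x-z_j}.
\end{equation}

\begin{proposition}
If $W$ is the $(k,\ell)$-whirl with $k\ge3$ and $\ell\ge1$, then
\[
q(W)\le d(W)+1+2s,\qquad\mbox{where } s=\left\lceil\frac{\ell-1}{2k-1}\right\rceil .
\]
\end{proposition}

\begin{proof}
Put $N=\ell+s$, and note that $s<\ell$ and $N-1\le2ks$. Choose reals $\xi_0<\theta_1<\xi_1<\cdots<\theta_N<\xi_N$ with $\theta_1=0$, and let $\phi(x)=\prod_j(x-\xi_j)$. Split $\{\theta_2,\ldots,\theta_N\}$ into $k$ sets $X_1,\ldots,X_k$, possibly empty, of size at most $2s$. Let $g_i$ be the polynomial of degree $N$ and leading coefficient $c>0$ with $g_i(\theta_j)=\theta_j\phi(\theta_j)$ for $\theta_j\in X_i$, and $g_i(\theta_j)=0$ for the other $j$.

As $c\to\infty$, the polynomial $g_i/c$ tends to $\prod_j(x-\theta_j)$. So for large $c$ the zeros of each $g_i$ strictly interlace those of $\phi$, and
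\[
\frac{c\,\phi(x)}{g_i(x)}=x-a_i-\sum_{z:\,g_i(z)=0}\frac{\rho_{iz}}{x-z}
\]
with $a_i$ real and all $\rho_{iz}>0$. At least $N-2s=\ell-s$ zeros of $g_i$ are among the $\theta_j$. Assign $\ell-s$ such zeros to both legs at $v_i$, halving their terms in the sum, and let $w_i$ be the monic polynomial with these zeros. Assign $s$ of the other $2s$ zeros to one leg and $s$ to the other. Each leg now has a sum of $\ell$ terms, and (\ref{jacobi}) supplies its matrix $J$ and the entry $b$ joining it to $v_i$.

Complete $A\in S(W)$ with diagonal entries $a_i$ at $v_i$ and $0$ at $v$, and with $\sqrt c$ on each edge $vv_i$. Taking Schur complements, first of the legs and then of the $v_i$, gives
\[
\det(xI-A)=\prod_{i=1}^k\Big(\frac{g_iw_i}{c}\cdot\frac{c\,\phi}{g_i}\Big)\cdot\Big(x-\sum_{i=1}^k\frac{g_i}{\phi}\Big)
=\phi^{k-1}\,w_1\cdots w_k\,\Big(x\phi-\sum_{i=1}^kg_i\Big).
\]
The last factor has degree $N+2$ and vanishes at every $\theta_j$, hence at every zero of $w_1\cdots w_k$. So $A$ has at most $(N+1)+(N+2)=2\ell+3+2s$ distinct eigenvalues.
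\end{proof}

\section{$q(G)$ for Graphs with Three Forks}

Let $H$ be a connected graph on $m$ vertices, three of which are $v_1,v_2,v_3$. Assume that whenever $\{r,s,t\}=\{1,2,3\}$, the graph $H\setminus v_r$ contains a unique shortest path from $v_s$ to $v_t$. Form $G$ by attaching two legs, of $\ell\ge1$ vertices each, at each $v_i$.

Kim and Shader \cite[Theorem 19]{KS} show that $q(G)\ge\frac94\ell-2m+\frac{15}2$. The bound below exceeds theirs by $(3\ell+16m-50)/20$, which is positive since $m\ge3$. The polynomials $f_r$ in its proof are, up to sign, the ones they use.

\begin{theorem}
For the graph $G$ just described,
\[
q(G)\ge\frac{12\ell-6m+25}{5}.
\]
\end{theorem}

\begin{proof}
Let $A\in S(G)$ have $q$ distinct eigenvalues. Put $f_0=\det(xI-A)[H\setminus\{v_1,v_2,v_3\}]$, and for $\{r,s,t\}=\{1,2,3\}$ with $s<t$ put
\[
N_r(x)=(xI-A)\big[H\setminus\{v_r,v_t\},\,H\setminus\{v_r,v_s\}\big],\qquad f_r=\det N_r .
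\]
Only $m-3$ entries of $N_r$ involve $x$, so $\deg f_r\le m-3$. With $B=A[H\setminus v_r]$, Cramer's rule gives, for large $x$,
\[
f_r(x)=\pm\det(xI-B)\sum_{j\ge0}(B^j)_{v_sv_t}\,x^{-j-1}.
\]
If $j$ is the length of the unique shortest path from $v_s$ to $v_t$ in $H\setminus v_r$, then $(B^j)_{v_sv_t}$ is the product of the entries along that path. So $f_r\ne0$, and $f=f_0f_1f_2f_3$ is a nonzero polynomial of degree at most $4(m-3)$. Writing $\ord_\lambda$ for the order of vanishing at $\lambda$, we claim that each eigenvalue $\lambda$ of $A$ satisfies
\begin{equation}
\label{claim}
m_A(\lambda)\le\ord_\lambda f+
\begin{cases}3&\mbox{if $\lambda$ is common,}\\ 2&\mbox{otherwise.}\end{cases}
\end{equation}
The first case is Corollary \ref{main} applied to the three forks.

In the second case there are legs $L$ at $v_s$ and $L'$ at $v_t$, with $s<t$, neither of which has $\lambda$. Let $r$ be the third index. Let $E$ be the space of solutions of $Ay=\lambda y$ that vanish at the pendant vertex of the other leg at $v_s$ and at the pendant vertex of one chosen leg at $v_r$. Then $\dim E\ge m_A(\lambda)-2$. By the recurrence, each $y\in E$ vanishes on these two legs and at $v_s$ and $v_r$. It then vanishes on $L$, since $A[L]-\lambda I$ is invertible. Hence the restriction of $y$ to $H\setminus\{v_r,v_s\}$ lies in the kernel of $N_r(\lambda)$.

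If this restriction is zero, then $y$ vanishes on $H$, hence on $L'$, and so on one leg of every fork. The equations at $v_1,v_2,v_3$ and the recurrence then give $y=0$. Thus $\dim E\le\nul N_r(\lambda)$. Also $\nul N_r(\lambda)\le\ord_\lambda f_r$, because constant column operations make $\nul N_r(\lambda)$ columns of $N_r(x)$ divisible by $x-\lambda$. This proves (\ref{claim}).

By Corollary \ref{common}, at most $(q-1)/2$ eigenvalues are common. Summing (\ref{claim}) over the eigenvalues gives
\[
6\ell+m\le4(m-3)+2q+\frac{q-1}{2},
\]
which rearranges to the stated bound.
\end{proof}

\end{document}
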